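\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of Frobenius' theorem for II$_1$-factors]{A short proof of Frobenius' theorem for II$_1$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Kudaybergenov and Sukochev proved the Harris--Kadison conjecture: a unital linear bijection between II$_1$-factors preserves the Fuglede--Kadison determinant exactly when it is an isomorphism or an anti-isomorphism. We obtain their theorem, including the explicit form of the bijection, by differentiating the determinant and comparing two Taylor coefficients. The proof involves no Brown measures, invariant projections, rank functions or unbounded operators. By a separate short argument, we also recover their description of rank metric isometries, assuming only additivity.
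\end{abstract}

\subjclass[2020]{46L10, 47B49, 47C15, 16E50}
\keywords{Fuglede--Kadison determinant; II$_1$-factor; Jordan isomorphism; rank metric}

\maketitle

\section{Introduction}

\subsection{Determinant-preserving bijections and the Harris--Kadison conjecture}

In 1897, Frobenius \cite{Fro} determined the linear symmetries of the determinant:
\begin{quote}
a linear mapping of the complex $n\times n$ matrices which preserves the determinant has the form $x\mapsto axb$ or $x\mapsto ax^tb$, with $\det(ab)=1$.
\end{quote}
For a II$_1$-factor $\cM$ with tracial state $\tau_\cM$, the role of the determinant is played by the function
\begin{align}\label{det}
\det(x)=\lim_{\varepsilon\downarrow0}\exp\tau_\cM\bigl(\log(|x|+\varepsilon\one)\bigr),\quad x\in\cM,
\end{align}
of Fuglede and Kadison \cite{FK}. Harris and Kadison \cite[Conjecture 3.2]{HK} predicted that the unital case of Frobenius' result survives in this setting. Their conjecture was settled by Huang, Kudaybergenov and Sukochev in the following form \cite[Theorem 1.1]{HKS}. Our purpose is to give a short and elementary proof of it.

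\begin{theorem}\label{main}
Let $\Phi:\cM\to\cN$ be a unital linear bijection between II$_1$-factors. Then $\det\Phi(x)=\det x$ for all $x\in\cM$ if and only if $\Phi$ is an isomorphism or an anti-isomorphism. In this case there are an invertible $a\in\cN$ and a linear Jordan $*$-isomorphism $J$ of $\cM$ onto $\cN$ such that
\begin{align}\label{form}
\Phi(x)=aJ(x)a^{-1},\quad x\in\cM.
\end{align}
\end{theorem}

The proof in \cite{HKS}, the only earlier one known to us, has three stages. Brown measures of unbounded operators \cite{HS07} and Haagerup--Schultz projections \cite{HS09} show that $\Phi$ preserves rank. The rank-preserving bijections are then classified through their action on one-sided ideals. Finally, the structure theorem for ring isomorphisms of Murray--von Neumann algebras \cite{AK} is applied.

We need none of these stages. Differentiating $\log\det(\one-sx+ty)$ at $t=0$ and expanding in $s$ shows that
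\begin{align*}
\tau_\cN\bigl(\Phi(x)^k\Phi(y)\bigr)=\tau_\cM(x^ky),\quad k\ge0.
\end{align*}
The cases $k=1,2$ say that $\Phi(x^2)$ and $\Phi(x)^2$ have the same trace pairing with every element of $\cN$. Hence they are equal, and $\Phi$ is a Jordan isomorphism. The rest of Theorem~\ref{main} consists of two classical facts: Herstein's theorem on Jordan homomorphisms \cite{He}, and the similarity of an isomorphism to a $*$-isomorphism, due to Okayasu \cite{Ok}. Both have short proofs in our setting, which we include.

The closest precedent for this argument is Aupetit's theorem on invertibility-preserving mappings onto finite von Neumann algebras \cite[Th\'eor\`eme 1.12]{Au}, extended to tracial $C^*$-algebras by Mathieu and Schulz \cite{MS}; see also Badea \cite[Theorem 6.1]{Ba}. The idea of deducing the Jordan identity from trace identities of degrees two and three, using surjectivity and faithfulness, is taken from \cite{Au,MS}. There the identities come from a growth estimate for entire functions. Our observation is that, for a determinant-preserving mapping, one differentiation produces them. We do not use the results of these papers.

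\subsection{Rank metric isometries}

Let $S(\cM)$ be the Murray--von Neumann algebra of closed densely defined operators affiliated with $\cM$. It carries von Neumann's rank function \cite{vN}, given by $\rk(x)=\tau_\cM(l(x))$, where $l(x)$ is the left support of $x$. The corresponding rank metric is $\rk(x-y)$. The principal intermediate result of \cite{HKS} describes the isometries of this metric. Although we do not need it for Theorem~\ref{main}, it also admits a short proof.

\begin{theorem}\label{rank}
Let $\cM$ and $\cN$ be II$_1$-factors. An additive surjection $\Phi:S(\cM)\to S(\cN)$ is a rank metric isometry if and only if
\begin{align}\label{rankform}
\Phi(x)=aJ(x)b,\quad x\in S(\cM),
\end{align}
for some invertible $a,b\in S(\cN)$ and some linear or conjugate-linear Jordan $*$-isomorphism $J:S(\cM)\to S(\cN)$ with $J(\cM)=\cN$.
\end{theorem}

For linear or conjugate-linear $\Phi$, this is \cite[Theorem 1.2]{HKS}. As in that paper, the last step of the proof quotes the description of ring isomorphisms from \cite{AK}. Everything before that step is replaced by a direct computation with idempotents.

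\section{Preliminaries}

\subsection{II$_1$-factors and the determinant}\label{facts}

Throughout, $\cM$ and $\cN$ are II$_1$-factors. We use the following standard facts. A II$_1$-factor has exactly one tracial state, which is faithful and normal, and it has no two-sided ideals other than $\{0\}$ and itself \cite[Chapters 6 and 8]{KR}. The determinant satisfies
\begin{align}\label{mult}
\det(xy)=\det(x)\det(y),\qquad \det(x^*)=\det(x)
\end{align}
for all $x,y\in\cM$ (see \cite{FK} and \cite[Section 2]{HS07}). For invertible $x$, definition \eqref{det} reads $2\log\det(x)=\tau_\cM(\log(x^*x))$. We write $\|y\|_2=\tau_\cN(y^*y)^{1/2}$ for $y\in\cN$.

\subsection{Jordan isomorphisms}

Put $x\circ y=xy+yx$. A Jordan isomorphism is an additive bijection which preserves squares, and a Jordan $*$-isomorphism preserves adjoints as well. The next lemma is a special case of Herstein's theorem \cite{He}. The argument is the standard one (cf.\ \cite{Br}).

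\begin{lemma}\label{herstein}
Let $\cA$ and $\cB$ be unital complex algebras, with $\cB$ simple. Every Jordan isomorphism $\Phi:\cA\to\cB$ is multiplicative or anti-multiplicative.
\end{lemma}

\begin{proof}
Write $X,Y,Z$ for the images of $x,y,z\in\cA$. Polarization gives $\Phi(x\circ y)=X\circ Y$. Since $2xzx=x\circ(x\circ z)-x^2\circ z$, we get $\Phi(xzx)=XZX$, and hence $\Phi(xzy+yzx)=XZY+YZX$. Fix $x,y$ and set
\begin{align*}
W=\Phi(xy),\qquad u=W-XY,\qquad v=W-YX.
\end{align*}
Applying $\Phi$ to $(xy)z(yx)+(yx)z(xy)=x(yzy)x+y(xzx)y$, we obtain
\begin{align*}
WZ(X\circ Y-W)+(X\circ Y-W)ZW=XYZYX+YXZXY,
\end{align*}
which rearranges to $uZv=-vZu$. This holds for every $Z\in\cB$. Using it three times, we find for $c,d\in\cB$ that
\begin{align*}
u(cud)v=-(vcu)du=uc(vdu)=-ucudv.
\end{align*}
Thus $u\cB u\cB v=0$, and simplicity forces $u=0$ or $v=0$.

A group is never the union of two proper subgroups. So, for each fixed $x$, one of the equations $\Phi(xy)=XY$ and $\Phi(xy)=YX$ holds for all $y$. The same reasoning in the variable $x$ shows that one of them holds for all $x$ and $y$.
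\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with Jacobi's formula for the determinant \eqref{det}. The method, differentiation under the trace, goes back to \cite{FK}.

\begin{lemma}\label{jacobi}
If $g,y\in\cM$ and $g$ is invertible, then, for a real variable $t$,
\begin{align*}
\frac{d}{dt}\Big|_{t=0}\log\det(g+ty)=\re\tau_\cM(g^{-1}y).
\end{align*}
\end{lemma}

\begin{proof}
Neither side changes if $g$ and $y$ are multiplied by the same positive number, so we may assume $\|g\|\le1$. Put $h(t)=(g+ty)^*(g+ty)$. There is $r<1$ such that $\|\one-h(t)\|\le r$ for $t$ near $0$, and for these $t$,
\begin{align*}
2\log\det(g+ty)=\sum_{n\ge1}-\frac1n\,\tau_\cM\bigl((\one-h(t))^n\bigr).
\end{align*}
By the trace property, the $n$-th summand has derivative $\tau_\cM((\one-h(t))^{n-1}h'(t))$, of modulus at most $r^{n-1}\|h'(t)\|$. We may therefore differentiate term by term. At $t=0$ the result is
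\begin{align*}
\tau_\cM\bigl(h(0)^{-1}h'(0)\bigr)=\tau_\cM\bigl(g^{-1}(g^*)^{-1}(g^*y+y^*g)\bigr)=2\re\tau_\cM(g^{-1}y).
\end{align*}
This proves the formula.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{jordan}
If a unital linear surjection $\Phi:\cM\to\cN$ preserves determinants, then $\Phi(x^2)=\Phi(x)^2$ for all $x\in\cM$.
\end{prop}

\begin{proof}
Let $x,y\in\cM$. For all real $s$ and $t$ we have
\begin{align*}
\det(\one-sx+ty)=\det\bigl(\one-s\Phi(x)+t\Phi(y)\bigr).
\end{align*}
For small $s$, both $\one-sx$ and $\one-s\Phi(x)$ are invertible, so Lemma~\ref{jacobi} gives
\begin{align*}
\re\tau_\cM\bigl((\one-sx)^{-1}y\bigr)=\re\tau_\cN\bigl((\one-s\Phi(x))^{-1}\Phi(y)\bigr).
\end{align*}
Replacing $y$ by $iy$ shows that the imaginary parts agree too. Comparing the coefficients of $s$ and $s^2$ in the Neumann series, we obtain, for all $x,y\in\cM$,
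\begin{align}
\tau_\cM(xy)&=\tau_\cN\bigl(\Phi(x)\Phi(y)\bigr),\label{k1}\\
\tau_\cM(x^2y)&=\tau_\cN\bigl(\Phi(x)^2\Phi(y)\bigr).\label{k2}
\end{align}
Substitute $x^2$ for $x$ in \eqref{k1} and subtract \eqref{k2}. With $d=\Phi(x^2)-\Phi(x)^2$, this gives $\tau_\cN(d\,\Phi(y))=0$ for every $y$. Choosing $y$ with $\Phi(y)=d^*$, we conclude that $d=0$.
\end{proof}

It remains to obtain the form \eqref{form}. The next lemma is the II$_1$ case of Okayasu's theorem \cite{Ok}. We prove it by unitarizing a bounded group, which is possible in any finite von Neumann algebra by a theorem of Vasilescu and Zsid\'o \cite{VZ}. Our fixed point argument is a variant of the circumcentre proof of Miglioli \cite{Mi}.

\begin{lemma}\label{similar}
If $\Phi:\cM\to\cN$ is a linear isomorphism or anti-isomorphism, then there is an invertible $a\in\cN$ such that $J=a^{-1}\Phi(\cdot)a$ preserves adjoints.
\end{lemma}

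\begin{proof}
The limits of convergent sequences $\Phi(x_n)$ with $\|x_n\|\to0$ form a two-sided ideal of $\cN$. This ideal does not contain $\one$, because $x_n$ and $\Phi(x_n)$ have the same spectrum. Hence it is zero, and $\Phi$ is bounded by the closed graph theorem.

Let $c=\|\Phi\|$, and let $G$ be the image under $\Phi$ of the unitary group of $\cM$. Then $G$ is a group whose elements have norm at most $c$. Define
\begin{align*}
K&=\{h\in\cN:\ c^{-2}\one\le g^*hg\le c^2\one\ \text{ for all }g\in G\},\\
F(h)&=\sup_{g\in G}\|g^*hg\|_2^2,\quad h\in K.
\end{align*}
The set $K$ contains $\one$, and is convex and ultraweakly compact. The function $F$ is ultraweakly lower semicontinuous, because $\|y\|_2=\sup\{|\tau_\cN(zy)|:z\in\cN,\ \|z\|_2\le1\}$. So $F$ attains its minimum at some $h\in K$. For $k\in K$, the parallelogram law and the inequality $\|h-k\|_2\le c^2\|g^*(h-k)g\|_2$ yield
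\begin{align*}
F\Bigl(\frac{h+k}2\Bigr)+\frac{\|h-k\|_2^2}{4c^4}\le\frac{F(h)+F(k)}2.
\end{align*}
Thus $h$ is the only minimizer. Since $K$ and $F$ are invariant under $k\mapsto g^*kg$, it follows that $g^*hg=h$ for all $g\in G$.

Put $a=h^{-1/2}$. Then $a^{-1}ga$ is unitary for each $g\in G$, so $J(u^*)=J(u)^{-1}=J(u)^*$ for every unitary $u\in\cM$. The unitaries span $\cM$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
($\Rightarrow$). By Proposition~\ref{jordan}, $\Phi$ is a Jordan isomorphism. By Lemma~\ref{herstein}, it is an isomorphism or an anti-isomorphism. Lemma~\ref{similar} gives \eqref{form}.

($\Leftarrow$). By Lemma~\ref{similar}, $\Phi$ has the form \eqref{form}, where $J$ is a $*$-isomorphism or a $*$-anti-isomorphism. Then $\tau_\cN\circ J$ is a tracial state, and so equals $\tau_\cM$. Moreover, $J$ commutes with the continuous functional calculus of self-adjoint elements, and $J(|x|)$ is $|J(x)|$ or $|J(x)^*|$. Hence \eqref{det} and \eqref{mult} give $\det x=\det J(x)=\det\Phi(x)$.
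\end{proof}

\section{Proof of Theorem \ref{rank}}

This section is independent of the previous one. We write $S=S(\cM)$ and recall its basic properties (see e.g.\ \cite[Section 2]{HKS}). The left and right supports of $x\in S$ satisfy $l(x)\in xS$, $r(x)\in Sx$ and $\tau_\cM(l(x))=\tau_\cM(r(x))=\rk(x)$. The rank is subadditive, vanishes only at $0$, equals $1$ precisely on the invertible elements, and satisfies $\rk(xy)\le\min\{\rk(x),\rk(y)\}$. The algebra $S$ is simple: a non-zero ideal contains a non-zero projection $r(x)\in\cM$, and therefore contains $\one$.

We shall use the following theorem of Ayupov and Kudaybergenov.

\begin{theorem}[{\cite[Theorem 1.4]{AK}}]\label{AK}
Every ring isomorphism of $S(\cM)$ onto $S(\cN)$ has the form $x\mapsto a\Upsilon(x)a^{-1}$, where $a\in S(\cN)$ is invertible and $\Upsilon:S(\cM)\to S(\cN)$ is a real-linear $*$-isomorphism with $\Upsilon(\cM)=\cN$.
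\end{theorem}

Our plan is to pass from rank to idempotents, and from idempotents to the Jordan product. For locally matrix algebras this was done by Bezushchak \cite{Be}, using the theorem of Bre\v{s}ar and \v{S}emrl \cite{BS} on idempotent-preserving mappings. Preservation of idempotents is also one of the steps in \cite{HKS}. We start with a criterion which is well known for matrices.

\begin{lemma}\label{idem}
An element $x\in S$ is an idempotent if and only if $\rk(x)+\rk(\one-x)=1$.
\end{lemma}

\begin{proof}
Put $p=\one-r(x)$ and $q=\one-r(\one-x)$, so that $xp=0$ and $xq=q$. Then $p\wedge q=0$, whence $\tau_\cM(p\vee q)=\tau_\cM(p)+\tau_\cM(q)$. Also $r(x-x^2)$ is orthogonal to both $p$ and $q$. Therefore
\begin{align*}
\rk(x-x^2)\le1-\tau_\cM(p)-\tau_\cM(q)=\rk(x)+\rk(\one-x)-1,
\end{align*}
which proves sufficiency. Conversely, if $(\one-x)x=0$, then $l(x)\le q$, and so $\rk(x)+\rk(\one-x)\le1$. The opposite inequality follows from subadditivity.
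\end{proof}

\begin{lemma}\label{dense}
Let $e\in S$ be an idempotent. The additive group $V$ generated by the idempotents of $eSe$ is dense in $eSe$ for the rank metric.
\end{lemma}

\begin{proof}
Put $p=l(e)$ and $u=e-p$. Then $pu=u$ and $up=0$, so $u^2=0$ and $e=(\one+u)^{-1}p(\one+u)$. We may thus assume that $e$ is a non-zero projection. Given $n\ge2$, choose $n\times n$ matrix units $e_{ij}\in\cM$ with $\sum_ie_{ii}=e$.

If $i\ne j$ and $y\in e_{ii}Se_{jj}$, then $e_{ii}$ and $e_{ii}+y$ are idempotents, so $y\in V$. If $i\neq1$ and $y\in e_{ii}Se_{ii}$, set
\begin{align*}
f=e_{ii}+e_{1i},\qquad w=fy(e_{ii}-e_{i1})=(y-e_{1i}ye_{i1})+e_{1i}y-ye_{i1}.
\end{align*}
We have $f^2=f$, $fw=w$ and $wf=0$, so $f+w$ is an idempotent and $w\in V$. Since $e_{1i}y$ and $ye_{i1}$ belong to $V$ by the first case, so does $y-e_{1i}ye_{i1}$.

Consequently, every $x\in eSe$ is congruent modulo $V$ to $\sum_ie_{1i}xe_{i1}$. This element lies in $e_{11}Se_{11}$, and so has rank at most $1/n$.
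\end{proof}

\begin{prop}\label{rankjordan}
If $\Psi:S(\cM)\to S(\cN)$ is a unital additive rank metric isometry, then $\Psi(x^2)=\Psi(x)^2$ for all $x\in S(\cM)$.
\end{prop}

\begin{proof}
The mapping $B(x,y)=\Psi(x\circ y)-\Psi(x)\circ\Psi(y)$ is symmetric and biadditive, and $B(\one,\cdot)=0$. Since $\rk B(x,y)\le4\rk(y)$, the kernel of each $B(x,\cdot)$ is a closed subgroup of $S$. By Lemma~\ref{idem}, $\Psi$ sends idempotents to idempotents, that is, $B(e,e)=0$ whenever $e^2=e$.

Fix an idempotent $e$ and put $f=\one-e$. If $y\in eSf$ or $y\in fSe$, then $e\pm y$ are idempotents, and
\begin{align*}
4B(e,y)=B(e+y,e+y)-B(e-y,e-y)=0.
\end{align*}
If $g\in fSf$ is an idempotent, then so is $e+g$, and
\begin{align*}
2B(e,g)=B(e+g,e+g)-B(e,e)-B(g,g)=0.
\end{align*}
By Lemma~\ref{dense}, $B(e,\cdot)$ vanishes on $fSf$. Exchanging $e$ and $f$, we see that $B(e,\cdot)=-B(f,\cdot)$ vanishes on $eSe$. Hence $B(e,\cdot)=0$.

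By symmetry, each $B(x,\cdot)$ vanishes on all idempotents. Lemma~\ref{dense}, applied to $\one$, now gives $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
($\Rightarrow$). The isometry $\Phi$ is injective, and $\Phi(\one)$ is invertible because it has rank $1$. By Proposition~\ref{rankjordan} and Lemma~\ref{herstein}, the bijection $\Psi=\Phi(\cdot)\Phi(\one)^{-1}$ is multiplicative or anti-multiplicative. Apply Theorem~\ref{AK} to $\Psi$ in the first case and to $\Psi(\cdot)^*$ in the second. We obtain \eqref{rankform} with $J=\Upsilon$ or $J=\Upsilon(\cdot)^*$, respectively. The element $\Upsilon(i\one)$ is central in $\cN$ and has square $-\one$, so it equals $\pm i\one$. Thus $J$ is linear or conjugate-linear.

($\Leftarrow$). Multiplication by an invertible element preserves rank, so only $J$ has to be considered. By Lemma~\ref{herstein}, $J$ is multiplicative or anti-multiplicative. Since $l(x)$ is the least projection $p$ with $px=x$, its image $J(l(x))$ is $l(J(x))$ or $r(J(x))$. By uniqueness of the trace, $\tau_\cN\circ J$ agrees with $\tau_\cM$ on projections. Hence $\rk J(x)=\rk x$.
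\end{proof}

\section{Remarks and examples}

\begin{remark}
Lemma~\ref{jacobi} and Proposition~\ref{jordan} hold, with the same proofs, for unital $C^*$-algebras equipped with tracial states, provided that the state on the target algebra is faithful. Continuity of $\Phi$ is not assumed there, and only determinants of invertible elements are used.
\end{remark}

Frobenius did not require his mappings to be unital. This hypothesis can be removed from Theorem~\ref{main} too, because the determinant detects invertibility. A single value does not do so: a positive operator uniformly distributed on $[0,1]$ is not invertible, yet has determinant $e^{-1}$ (cf.\ \cite[Section 5]{HKS}). One has to perturb the operator in all directions.

\begin{lemma}\label{inv}
An element $x\in\cM$ is invertible in $\cM$ if and only if, for every $y\in\cM$, we have $\det(x+ty)>0$ for all sufficiently small $t\ge0$.
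\end{lemma}

\begin{proof}
Invertible elements form an open set on which $\det$ is positive, which gives necessity. For the converse, note that by \eqref{det} an operator with non-zero kernel has determinant $0$. Suppose that $x$ is not invertible and that $\det x>0$. Since $\cM$ is finite, $0$ lies in the spectrum of $|x|$, and it is not an eigenvalue. Hence infinitely many of the spectral projections $p_n$ of $|x|$ for the intervals $(2^{-n-1},2^{-n}]$, $n\ge0$, are non-zero. The strongly convergent sum $y=-\sum_n2^nxp_n$ is a contraction in $\cM$, and $(x+2^{-n}y)p_n=0$. So $\det(x+2^{-n}y)=0$ for infinitely many $n$.
\end{proof}

\begin{corollary}
A linear bijection $\Phi:\cM\to\cN$ preserves determinants if and only if $\Phi=aJ(\cdot)b$, where $J$ is a linear Jordan $*$-isomorphism of $\cM$ onto $\cN$ and $a,b\in\cN$ are invertible elements with $\det(ab)=1$.
\end{corollary}

\begin{proof}
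If $\Phi$ preserves determinants, then Lemma~\ref{inv} and surjectivity show that $\Phi(x)$ is invertible exactly when $x$ is. In particular, $\Phi(\one)$ is invertible, with determinant $1$, and Theorem~\ref{main} applies to $\Phi(\cdot)\Phi(\one)^{-1}$. The converse follows from Lemma~\ref{herstein}, Theorem~\ref{main} and \eqref{mult}.
\end{proof}

\begin{remark}
By Lemma~\ref{inv}, a unital determinant-preserving linear bijection preserves spectra. So the Harris--Kadison conjecture can also be reduced to Aupetit's theorem \cite{Au}. Proposition~\ref{jordan} is more direct, since it avoids the complex analysis on which that theorem rests.
\end{remark}

\begin{example}
Surjectivity cannot be omitted from Proposition~\ref{jordan}. Define a unital linear injection $\Phi:\cM\to\mathbb M_2(\cM)$ by
\begin{align*}
\Phi(x)=\begin{pmatrix}x&x-\tau_\cM(x)\one\\0&x\end{pmatrix}
=\begin{pmatrix}\one&0\\0&x\end{pmatrix}
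\begin{pmatrix}\one&x-\tau_\cM(x)\one\\0&\one\end{pmatrix}
\begin{pmatrix}x&0\\0&\one\end{pmatrix}.
\end{align*}
The outer factors each have determinant $\det(x)^{1/2}$. The middle one is similar to its inverse, and so has determinant $1$. Thus $\Phi$ preserves determinants. However, $\Phi(x)^2\ne\one=\Phi(x^2)$ when $x$ is a self-adjoint unitary of trace zero.
\end{example}

\end{document}
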